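\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Exact Quantum Loop Results in General Relativity: Resummation with the Residual Included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amplitude-based resummation writes the scalar propagator of quantum general relativity as a known exponential times a residual, and its ultraviolet (UV) conclusions treat the residual as small. We give a resummation that retains the residual. For harmonic gauges with parameter $\xi$ we derive an exponentiation formula valid to all orders. It fixes each tower of terms $G_N^L\xi^{L-k}$ in the massless propagator from the first $3k$ loops. The tower $k=0$ is made finite at all loops by one field renormalization, and we sum it in closed form for any mass. For $\xi>0$ the sum falls faster than any power away from a sequence of poles, but its exponent is $-1/2$ times the one found by exponentiating the infrared logarithm. The first tower that contains a physical graviton has no leading pole at any loop order. The damping leaves the divergence of the vacuum energy intact, so it does not by itself make loops finite.
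\end{abstract}

\maketitle

Einstein's equation
$$R^{\alpha\gamma}-\tfrac12 g^{\alpha\gamma}R+\Lambda g^{\alpha\gamma}=-8\pi G_NT^{\alpha\gamma}$$
contains Newton's law as its static weak-field limit, but its loop expansion is not renormalizable~\cite{div}. Two responses to this fact leave the field content alone: asymptotic safety~\cite{safety} and resummation. Ward~\cite{ward1,ward2} has pursued the second by applying the method of Yennie, Frautschi and Suura (YFS)~\cite{yfs} to Feynman's formulation of the theory~\cite{feynman}. For a scalar of mass $m$ and Euclidean momentum $p$, his main result is the propagator
\begin{equation}
\frac{e^{B''_g(p)}}{p^2+m^2+\Sigma'_s(p)},\qquad
B''_g(p)=-\frac{G_Np^2}{\pi}\ln\Big(1+\frac{p^2}{m^2}\Big).
\label{ward}
\end{equation}
If the residual $\Sigma'_s$ is dropped or expanded perturbatively, this falls faster than any power. From that behavior he infers that all loops are finite and obtains fixed-point values for $G_N$ and $\Lambda$.

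The representation (\ref{ward}) is an identity that defines $\Sigma'_s$. What its exponential implies in the UV therefore depends on $\Sigma'_s$ to all orders, and to our knowledge no such sum has been carried out. There is reason for care. For $m=0$ the one-loop self-energy vanishes in Feynman's gauge~\cite{mpw}, so at that order the residual cancels the exponentiated logarithm.

Here we resum with the residual included. We use harmonic gauges with a parameter $\xi$, where $\xi=1$ gives Feynman's propagator. We call the terms proportional to $G_N^L\xi^{L-k}$, $L\ge k$, the $k$-th \emph{tower}. For the scalar density $\Phi=\sqrt g\,\varphi$ we obtain the following.
\begin{enumerate}
\item[(i)] An exponentiation formula, Eq.~(\ref{lkf}), holds for all Green functions, for every $\xi$ and to all orders in $G_N$.
\item[(ii)] For $m=0$ each tower of the propagator is determined by finitely many loop orders, Eq.~(\ref{tower}). The tower $k=1$ has no leading pole, Eq.~(\ref{pole}).
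\item[(iii)] The tower $k=0$ of every Green function is finite to all orders after one renormalization of $\Phi$. For the propagator we find its sum and its residual in closed form, Eqs.~(\ref{closed}) and (\ref{resid}).
\item[(iv)] This sum falls faster than any power, between its poles, when its YFS factor grows. It has faster-than-power growth when its YFS factor falls, Eq.~(\ref{uv}).
\end{enumerate}
We also sum the leading towers for $\varphi$ itself and for the graviton, and we show that the damping does not remove the divergence of the vacuum energy. All derivations are made in dimensionally regularized perturbation theory. The leading tower is exact in the limit $G_N\to0$ at fixed $\xi G_N$ and comes from gauge modes. We do not determine the UV behavior of the complete propagator at $\xi=1$, and we do not claim that Einstein's theory is finite.

Result (i) is a gravitational counterpart of the Landau--Khalatnikov--Fradkin transformation, and our derivation follows the Stueckelberg-field method known for gauge theories~\cite{lkf}. The gauges are of the type used by Nakanishi~\cite{nak}. Harmonic coordinates have been treated as scalar fields in one-loop studies of invariant correlators~\cite{frob}. Morris~\cite{morris} has resummed conformal-factor exchanges into finite terms, which are not separately BRST invariant and are not ordered by a small parameter. The closest precedent for (iii) and (iv) is two-dimensional. In $T\bar T$-deformed theories one meets a momentum-dependent field renormalization~\cite{cardy} and a large-momentum exponent opposite in sign to that of the resummed logarithms~\cite{ab}. We have not found the four-dimensional results below in the literature.

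We proceed as follows. We first fix the formulation and derive the exponentiation formula. We then analyze the towers, and we close with the applications to the UV problem.

We work in $d=4-2\epsilon$ Euclidean dimensions with the action
\begin{equation}
I=\int d^dx\sqrt g\Big[-\frac{R-2\Lambda}{2\kappa^2}
+\frac12g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi+\frac12m^2\varphi^2
+\frac{\delta_{\mu\nu}}{4\xi\kappa^2}\,\Box_gx^\mu\,\Box_gx^\nu
+g^{\mu\nu}\partial_\mu\bar c_\rho\,\partial_\nu c^\rho\Big].
\label{action}
\end{equation}
Here $\Box_g$ is the scalar Laplacian, and $\Lambda$ is tuned order by order so that flat space is the vacuum. With $g_{\mu\nu}=\delta_{\mu\nu}+2\kappa h_{\mu\nu}$ and $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\delta_{\mu\nu}h^\rho{}_\rho$ we have $\Box_gx^\mu=-2\kappa\partial_\nu\bar h^{\nu\mu}+O(h^2)$. At $\xi=1$ the gauge thus differs from that of Ref.~\cite{ward1} only by nonlinear terms, which change neither $B''_g$ nor the one-loop scalar self-energy. Every order of perturbation theory is a polynomial in $\xi$, so formulas derived for $\xi>0$ hold for all $\xi$. We introduce a scale $\mu$ and the abbreviations
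\begin{equation}
\kappa^2\,\Gamma(1-\epsilon)\pi^\epsilon=8\pi G_N\Big(\frac{\mu^2}{4}\Big)^{\epsilon},\qquad
\alpha=\frac{\xi G_N}{\pi},\qquad a=\alpha p^2,\qquad t=\frac{\mu^2y^2}{4}.
\end{equation}
The free scalar propagator is $D(y)$, and $D_0(y)=\Gamma(1-\epsilon)(y^2)^{\epsilon-1}/(4\pi^{2-\epsilon})$ is its massless limit. We shall often use
\begin{equation}
\int d^dy\,\frac{e^{ipy}}{(y^2)^s}=\pi^{d/2}\,\frac{\Gamma(d/2-s)}{\Gamma(s)}\Big(\frac{p^2}{4}\Big)^{s-d/2}.
\label{ft}
\end{equation}

To derive the exponentiation formula, introduce $d$ scalar fields $X^\mu$ that approach $x^\mu$ at infinity. For every metric, Gaussian integration gives
\begin{equation}
1={\cal N}\,[{\rm Det}(-\Box_g)]^d\int{\cal D}X\,
\exp\Big[-\frac1{4\xi\kappa^2}\int d^dx\sqrt g\,(\Box_gX^\mu)^2\Big],
\label{unit}
\end{equation}
with ${\cal N}$ independent of the metric. Insert (\ref{unit}) into the functional integral before gauge fixing, together with the factors $\int d^dx\sqrt g\,\varphi\,e^{ip_i\cdot X}$ for $i=1,\dots,n$. The integrand is diffeomorphism invariant, and we fix the gauge in two ways.

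First take $X^\mu=x^\mu$. The Faddeev--Popov operator is then the identity, and we obtain the action (\ref{action}), with the determinant in (\ref{unit}) as its ghost term. The insertions become the Fourier transforms $\tilde\Phi(p_i)$. In particular, (\ref{action}) is a legitimate gauge fixing.

Next take $\Box_gx^\mu=0$. Its Faddeev--Popov determinant is $[{\rm Det}(-\Box_g)]^d$, so this is the theory (\ref{action}) at $\xi=0$. Writing $X=x+\zeta$, we have $\Box_gX=\Box_g\zeta$. At fixed metric, $\zeta$ is therefore a normalized Gaussian field with covariance $2\xi\kappa^2\delta^{\mu\nu}C_g$, where
$$C_g(y,y')=\int d^dz\sqrt{g(z)}\,D_g(y,z)D_g(z,y')$$
and $D_g$ is the Green function of $-\Box_g$. The $\zeta$ integral gives $\exp[-\xi\kappa^2\sum_{i,j}p_i\cdot p_j\,C_g(y_i,y_j)]$. Translation invariance imposes $\sum_ip_i=0$, and equating the two evaluations yields
\begin{equation}
\Big\langle\prod_i\tilde\Phi(p_i)\Big\rangle_\xi
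=\int\prod_id^dy_i\,e^{ip_iy_i}\,
\Big\langle\prod_i\Phi(y_i)\,\exp\Big[\sum_{i<j}p_i\cdot p_j\,S_g(y_i,y_j)\Big]\Big\rangle_{\xi=0},
\label{lkf}
\end{equation}
\begin{equation}
S_g(y,y')=\xi\kappa^2\big[C_g(y,y)+C_g(y',y')-2C_g(y,y')\big]
=\xi\kappa^2\int d^dz\sqrt g\,\big[D_g(z,y)-D_g(z,y')\big]^2 .
\end{equation}
The last integral converges at large $z$, and all of the $\xi$ dependence sits in the exponent. Any other scalar operator may replace $\varphi$. This proves (i). For the flat metric, $S_g(y,0)$ reduces to
\begin{equation}
S(y)=2\xi\kappa^2\int\frac{d^dq}{(2\pi)^d}\frac{1-e^{iqy}}{q^4}=\frac{\alpha}{\epsilon}\,t^\epsilon .
\label{S}
\end{equation}
In (\ref{lkf}) the parameter $\xi$ enters only through $\alpha$, while each metric fluctuation carries a factor $\kappa$. The $k$-th tower is thus the order $G_N^k$ at fixed $\alpha$.

We turn to (ii), and set $m=0$. The unrenormalized propagator is
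\begin{equation}
\Delta_b(p)=\int d^dy\,e^{ipy}e^{-p^2S(y)}\sum_{j\ge0}\frac{(-p^2)^j}{j!}
\big\langle\Phi(y)\Phi(0)\,(S_g-S)^j\big\rangle_{\xi=0}.
\end{equation}
By rotational invariance and dimensional analysis, the term of order $G_N^k$ in the expectation value is
$$c_{kj}(\epsilon)\,D_0(y)\,(G_Nt^\epsilon/y^2)^k\,S(y)^j ,$$
with pure numbers $c_{kj}$ and $c_{00}=1$. Each factor $S_g-S$ contains at least one metric fluctuation, so $c_{kj}=0$ for $j>2k$. We expand $e^{-p^2S}$ and apply (\ref{ft}). With $n=L-k$, the $L$-loop term of the $k$-th tower is
\begin{equation}
\Delta_b^{(L,k)}=\frac{P_k(n)}{p^2\,n!}\Big(\frac{G_Np^2}{4}\Big)^k\Big(-\frac a\epsilon\Big)^n
\Big(\frac{\mu^2}{p^2}\Big)^{L\epsilon}
\frac{\Gamma(1-\epsilon)\,\Gamma(1-k+L\epsilon)}{\Gamma(1+k-(L+1)\epsilon)},\qquad
P_k(n)=\sum_{j=0}^{2k}\binom nj c_{kj}.
\label{tower}
\end{equation}
Since $P_k$ is a polynomial of degree at most $2k$, the orders $L=k,\dots,3k$ determine the whole tower.

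The tower $k=1$ contains one exchange of a graviton, including its physical polarizations. We now show that $P_1=O(\epsilon)$. Let $H^{\mu\nu}=\sqrt g\,g^{\mu\nu}-\delta^{\mu\nu}$, which is transverse at $\xi=0$. Then $\sqrt g\,\Box_g=\partial^2+H^{\mu\nu}\partial_\mu\partial_\nu$ and $\sqrt g=1+\sigma+O(H^2)$, where $\sigma=H^\mu{}_\mu/(d-2)$. With $\Pi^{\mu\nu}=\delta^{\mu\nu}-q^\mu q^\nu/q^2$, the graviton propagator is
\begin{equation}
\langle H^{\mu\nu}H^{\rho\lambda}\rangle=\frac{4\kappa^2}{q^2}
\Big[\tfrac12\big(\Pi^{\mu\rho}\Pi^{\nu\lambda}+\Pi^{\mu\lambda}\Pi^{\nu\rho}\big)-\Pi^{\mu\nu}\Pi^{\rho\lambda}\Big].
\end{equation}
A line of momentum $l$ absorbs a graviton with the vertex $V=-H^{\mu\nu}l_\mu l_\nu$, and by transversality $l$ may be taken on either side of the vertex. The contraction of two such vertices on the same line vanishes identically. The other contractions that we need are
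$$\langle\sigma\sigma\rangle=-\frac{4\kappa^2}{q^2}\,\frac{d-1}{d-2},\qquad
\langle\sigma V\rangle=\frac{4\kappa^2}{q^2}\;l\Pi l .$$
Write $\int_q=\int d^dq/(2\pi)^d$, and let $b(l)=\int_q[q^2(l+q)^2]^{-1}$. This is the Fourier transform of $D_0^2$, and its pole is $1/(16\pi^2\epsilon)$. One Feynman parameter gives
\begin{equation}
\int_q\frac{q_\mu q_\nu}{q^4(l+q)^2}=\frac{b(l)}4\,\delta_{\mu\nu}+(\cdots)\,l_\mu l_\nu,
\qquad\text{and hence}\qquad
\int_q\frac{l\Pi l}{q^2(l+q)^2}=\frac{d-1}4\,l^2\,b(l).
\label{bub}
\end{equation}

For $j=0$, the two contractions $\langle\sigma V\rangle$ and the one $\langle\sigma\sigma\rangle$ add up to
$$2\kappa^2\Big[(d-1)-\frac{2(d-1)}{d-2}\Big]D_0^2=2\kappa^2\,\frac{(d-1)(d-4)}{d-2}\,D_0^2 ,$$
so $c_{10}=O(\epsilon)$. The one-loop term of the tower $k=0$ is $\partial^2(SD_0)$. The complete one-loop correction in position space is therefore
\begin{equation}
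2\kappa^2\Big[\frac{(d-1)(d-4)}{d-2}-(d-3)\,\xi\Big]D_0(y)^2 .
\label{oneloop}
\end{equation}
This provides an independent check on (\ref{lkf}). The bracket agrees for all $d$ and $\xi$ with the sum ${\cal C}_0+{\cal C}_1+{\cal C}_3$ of the diagrams computed in Eqs.~(14), (37) and (49) of Ref.~\cite{mpw}, taken in the de Donder family. In four dimensions the leading tower thus contains the entire one-loop logarithm, even at $\xi=1$.

For $j=1,2$ we locate the poles at $y\ne0$. We denote first and second variations in $H$ by $\delta$ and $\delta^2$. By (\ref{bub}),
$$\delta C_g(y,y)=b(q)\big[\sigma-\tfrac12H^\mu{}_\mu\big]=\epsilon\,b(q)\,\sigma(q)$$
in momentum space, which is finite. We call $\sigma$ and $\delta C_g$ at coincident points endpoint factors. The contractions fall into four classes.
\begin{itemize}
\item Contractions of endpoint factors at the same point are scaleless and vanish, as do the second variations at one point. Those between different endpoints are finite.
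\item In $\delta D_g(y,0)$ and $\delta C_g(y,0)$, transversality lets us move the two derivatives onto the less singular factor near each endpoint. Both variations are then integrals of $H(z)$ against kernels that are $O(|z|^{-2}|z-y|^{-2})$. The graviton propagator is $O(|z-z'|^{-2})$, so a contraction of any two such variations converges absolutely in four dimensions.
\item The contraction of an endpoint factor with $\delta D_g(y,0)$ has a pole proportional to $\partial^2D_0(y)$, which vanishes for $y\ne0$.
\item There remain $\langle\delta^2C_g(y,0)\rangle$ and the contraction of an endpoint factor with $\delta C_g(y,0)$.
\end{itemize}
In momentum space, with $\simeq$ denoting equality of poles, the last class gives
\begin{align}
\langle\delta^2C_g(y,0)\rangle&\;\to\;\frac{8\kappa^2}{l^4}\int_q\frac{l\Pi l}{q^2(l+q)^2}\simeq\frac{6\kappa^2\,b(l)}{l^2},\\
\langle\sigma(y)\,\delta C_g(y,0)\rangle&\;\to\;\frac{4\kappa^2}{l^2}\int_q\frac1{q^2(l+q)^2}
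\Big[-\frac{d-1}{d-2}+\frac{l\Pi l}{l^2}+\frac{l\Pi l}{(l+q)^2}\Big]\simeq-\frac{3\kappa^2\,b(l)}{l^2}.
\end{align}
The last term in the bracket gives a convergent integral. For $j=1$ the second contraction occurs once for each endpoint, so the poles cancel: $6-3-3=0$. For $j=2$ the only divergent contractions are those of $\delta C_g(y,0)$ with $\delta C_g$ at an endpoint, and their poles are simple.

Since $S^j\propto\epsilon^{-j}$, it follows that $c_{11}=O(\epsilon)$ and $c_{12}=O(\epsilon)$. By (\ref{tower}), the $L$-loop propagator of the full theory is
\begin{equation}
\Delta_b^{(L)}=\frac1{p^2\,L!}\Big(-\frac{G_Np^2}{\pi\epsilon}\Big)^L
\Big[\xi^L\big(1+O(\epsilon)\big)+\xi^{L-1}\,O(\epsilon)+\text{lower powers of }\xi\Big]
\label{pole}
\end{equation}
for every $L\ge1$. This completes (ii).

We now restore the mass and sum the leading tower, which is obtained by using the flat metric in (\ref{lkf}). Multiply each leg by
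$$Z(p)=e^{\alpha p^2/(2\epsilon)} .$$
At each order this is a polynomial in $p^2$ with pure poles, so it is a local and minimal renormalization of $\Phi$. Because $\sum_{i<j}p_i\cdot p_j=-\frac12\sum_ip_i^2$, the exponent in (\ref{lkf}) becomes $\alpha\sum_{i<j}p_i\cdot p_j\,(t_{ij}^\epsilon-1)/\epsilon$, with $t_{ij}=\mu^2(y_i-y_j)^2/4$.

We have $|(t^\epsilon-1)/\epsilon|\le|\ln t|\max(1,t^\epsilon)$. A product of propagators over disjoint pairs of points stays locally integrable when it is multiplied by any product of logarithms. At every order in $\alpha$ the limit $\epsilon\to0$ therefore exists as a tempered distribution, and it is the corresponding order of
\begin{equation}
\int\prod_id^4y_i\,e^{ip_iy_i}\prod_{i<j}t_{ij}^{\,\alpha\,p_i\cdot p_j}
\sum_{\rm pairings}\;\prod_{(ij)}D(y_i-y_j).
\label{npt}
\end{equation}
No further counterterm is needed, for any number of legs or loops.

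For two legs and $m>0$ we insert $D=mK_1(m|y|)/(4\pi^2|y|)$ and use formula 6.576.3 of Ref.~\cite{gr}:
\begin{align}
\Delta(p)=\int d^4y\,e^{ipy}\,t^{-a}D(y)
&=\frac mp\Big(\frac2\mu\Big)^{2a}\int_0^\infty dr\,r^{1-2a}K_1(mr)J_1(pr)\nonumber\\
&=\frac{\Gamma(1-a)\Gamma(2-a)}{m^2}\Big(\frac{m^2}{\mu^2}\Big)^{a}\,
{}_2F_1\Big(2-a,1-a;2;-\frac{p^2}{m^2}\Big).
\label{closed}
\end{align}
The loop series is majorized by $\int d^4y\,D\max(t,1/t)^{|a|}$, so it converges absolutely for $|a|<1$, that is, for $p^2<\pi/(|\xi|G_N)$. The pole at $a=1$ shows that this radius is sharp. Beyond it we define $\Delta$ by the analytic continuation (\ref{closed}). For $\xi<0$ the integral itself converges at all Euclidean $p$. For $m=0$, Eq.~(\ref{ft}) gives
\begin{equation}
\Delta(p)=\frac1{p^2}\Big(\frac{p^2}{\mu^2}\Big)^a\frac{\Gamma(1-a)}{\Gamma(1+a)}.
\label{massless}
\end{equation}

Euler's transformation puts (\ref{closed}) into the form (\ref{ward}):
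\begin{equation}
\Delta(p)=\frac{e^{-2\xi B''_g(p)}}{p^2+m^2}\,{\cal R}(p),\qquad
{\cal R}=\Big(\frac{m^2}{\mu^2}\Big)^a\Gamma(1-a)\Gamma(2-a)\;{}_2F_1\Big(a,1+a;2;-\frac{p^2}{m^2}\Big).
\label{resid}
\end{equation}
As $p^2\to-m^2$ with $a<1/2$, Gauss's formula gives the finite, nonzero limit ${\cal R}\to(m^2/\mu^2)^a\,\Gamma(1-2a)$. The exponential thus carries the leading mass-shell singularity and is the YFS factor of this tower. At $\xi=-1/2$ it is exactly the factor in (\ref{ward}). The residual is known to all orders, $\Sigma'_s=(p^2+m^2)({\cal R}^{-1}-1)$. This proves (iii).

Our first application is the behavior of $\Delta$ at large $p$. Both the parameters and the argument in (\ref{closed}) grow, so we need a uniform estimate. Set $\tan(\vartheta/2)=p/m$ and $\nu=|a-\frac12|-\frac12$. Pfaff's transformation and $P_{-a}=P_{a-1}$ give
\begin{equation}
\Delta(p)=\frac{2m^2}{(p^2+m^2)^2}\Big(\frac{p^2+m^2}{\mu^2}\Big)^a\,\Gamma(-a)\Gamma(1-a)\,P'_\nu(\cos\vartheta),
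\end{equation}
where $P_\nu$ now denotes the Legendre function. Hobson's representation~\cite{htf} reads
\begin{equation}
P'_\nu(\cos\vartheta)=\frac{\Gamma(\nu+2)}{\Gamma(\nu+\frac32)}\sqrt{\frac{2}{\pi\sin^3\vartheta}}\;
{\rm Im}\Big[e^{i(\nu+\frac12)\vartheta-i\pi/4}\;{}_2F_1\big(\tfrac32,-\tfrac12;\nu+\tfrac32;z\big)\Big],
\qquad z=\tfrac12-\tfrac i2\cot\vartheta .
\end{equation}
By Euler's integral, for $\nu>0$ this ${}_2F_1$ is the average of $(1-zs)^{1/2}$ over a beta distribution in $s$ with mean $3/(2\nu+3)$. Since $|(1-zs)^{1/2}-1|\le|z|s$, it differs from $1$ by at most $3/[(4\nu+6)\sin\vartheta]$. That bound is $O(1/p)$, because $\nu\sin\vartheta\sim2|\alpha|mp$.

Stirling's formula and the reflection formula give
$$\Gamma(-a)\Gamma(1-a)=w(a)\Big(\frac e{|a|}\Big)^{2a}\big[1+O(1/|a|)\big],\qquad
w(a)=\begin{cases}2\pi,&a<0,\\[2pt]-\dfrac{\pi}{2\sin^2\pi a},&a>0.\end{cases}$$
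For fixed $\xi\ne0$ and $m>0$ we conclude that, as $p\to\infty$,
\begin{equation}
\Delta(p)=\sqrt{\frac{|\alpha|m}{\pi p^3}}\;e^{\alpha m^2}\,w(a)\,
\Big(\frac{e}{|\alpha|\mu p}\Big)^{2a}
\Big[\sin\Big(\big|a-\tfrac12\big|\vartheta-\frac\pi4\Big)+O(1/p)\Big].
\label{uv}
\end{equation}
The massless result (\ref{massless}) has the same envelope $(e/|\alpha|\mu p)^{2a}$. For $m>0$, the logarithm of this envelope is
\begin{equation}
\xi B''_g(p)+O(p^2),\qquad\text{whereas the YFS exponent is}\quad-2\xi B''_g(p).
\end{equation}

For $\xi>0$, outside any fixed neighborhoods of the integers in $a$, the sum therefore falls faster than any power. At $\xi=1$ it does so at the rate proposed in Ref.~\cite{ward1}, although its YFS factor grows. At $\xi=-1/2$ the YFS factor is precisely the damping factor of (\ref{ward}), yet the sum oscillates with an amplitude that grows faster than any power. In both cases the residual overturns the exponential. This proves (iv).

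A change of $\mu$ affects only the $O(p^2)$ term. As with any off-shell statement in a nonrenormalizable theory, a finite renormalization by an arbitrary power series in $p^2$ could alter the asymptotics, so (\ref{uv}) refers to minimal subtraction.

The method is not tied to the density $\Phi$. The field $\varphi$ itself corresponds to the invariant insertion $\int d^dy\,\det(\partial X)\,\varphi\,e^{ip\cdot X}$. In the leading tower, the factor $e^{ip\cdot(\zeta(y)-\zeta(0))}$ shifts the mean of $\partial_\beta X^\mu$ at both points to $N_{\mu\beta}=\delta_{\mu\beta}+ip_\mu\partial_\beta S$. The covariance between the two points is $\delta^{\mu\nu}\partial_\beta\partial_\gamma S$, and contractions at one point vanish.

Expand both determinants in minors. Two fluctuating $j\times j$ minors contract to zero unless they have the same rows, in which case they give $j!$ times a minor of $\partial\partial S$. Summing over the rows by the Cauchy--Binet formula, we find that at $y\ne0$ and $d=4$ the integrand of (\ref{closed}) is multiplied by
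\begin{align}
W&=\int_0^\infty d\tau\,e^{-\tau}\det\big(N^TN+\tau\,\partial\partial S\big)\nonumber\\
&=\int_0^\infty d\tau\,e^{-\tau}(1+\tau u)^2\big[(1+\tau u+uv)^2-2\tau u(1+\tau u)-2a\tau u^2\big]\nonumber\\
&=1+2u(v+1)+u^2(v^2+6v-2a)+2u^3(v^2+6v-6-4a)+2u^4(v^2+6v-12-6a).
\end{align}
Here $u=2\alpha/y^2$ and $v=ip\cdot y$, and we used $\partial_\beta S=uy_\beta$. This holds for any mass.

For $m=0$, Eq.~(\ref{ft}) shows that $u^j$ multiplies (\ref{massless}) by $(-a/2)^j/[(a)_j(1+a)_j]$, where $(a)_j$ is the Pochhammer symbol. In that term $v$ is replaced by $n_j=2(a+j-1)$ and $v^2$ by $n_j(n_j-1)$. For $j\ge1$ the transform has a pole in the exponent of $t$, which must be removed to recover the expansion in $\alpha$. The subtracted terms are contact terms, meaning polynomials in $p$ at each order, except that the one with $j=1$ restores the tree term $1/p^2$. Up to contact terms, the propagator of $\varphi$ is then
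\begin{equation}
\frac1{p^2}+\frac{3a\,(2a^4+22a^3+93a^2+180a+144)}{4(a+1)^2(a+2)^2(a+3)^2(a+4)}\;
\frac1{p^2}\Big(\frac{p^2}{\mu^2}\Big)^a\frac{\Gamma(1-a)}{\Gamma(1+a)} .
\label{phi}
\end{equation}
The zero at $a=0$ reproduces the absence of a one-loop logarithm for every $\xi$~\cite{mpw}. The first logarithm appears at two loops and is $\frac34a^2p^{-2}\ln p^2$. The second term has the same exponential envelope as (\ref{uv}).

For the graviton, the insertion that represents $\sqrt g\,g^{\mu\nu}$ is $\int d^dy\,\partial_\beta X^\mu\partial_\beta X^\nu e^{ip\cdot X}$ in the leading tower. Contract it with a real transverse traceless tensor $e_{\mu\nu}$ of unit norm. The shifts proportional to $p_\mu$ drop out, and the two-point kernel at $y\ne0$ is
$$t^{-a}\Big[4u\big(1-2\,y\,e^2y/y^2\big)+8u^2\Big].$$
The Fourier transform of $(e^2)_{\beta\gamma}\partial_\beta\partial_\gamma t^{-a}$ vanishes, so we may replace $y\,e^2y/y^2$ by $1/(2a+2)$. Normalize the propagator of $e_{\mu\nu}H^{\mu\nu}/2\kappa$ to $1/p^2$ at tree level. By (\ref{ft}), with the pole removed as before, its terms $G_N^L\xi^{L+1}$ sum to
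\begin{equation}
\frac\xi{p^2}\Big[1-\Big(\frac{p^2}{\mu^2}\Big)^a\frac{\Gamma(2-a)}{\Gamma(2+a)}\Big]
\label{grav}
\end{equation}
up to contact terms. A running Newton constant that is read off from the transverse traceless propagator, as in Refs.~\cite{ward1,ward2}, thus depends on the gauge at every loop order.

Our last application concerns closed loops. The value of $\Lambda$ in Ref.~\cite{ward1} is obtained by closing the damped propagator on itself. Apply (\ref{lkf}) instead to the single insertion $\sqrt g\,\varphi^2$ at zero momentum. There is no exponent, so its expectation value is independent of $\xi$ to all orders. In the leading tower $\langle\det\partial X\rangle=1$ as well, and therefore
\begin{equation}
\langle\sqrt g\,\varphi^2\rangle=\langle\varphi^2\rangle=D(0)=-\frac{m^2}{16\pi^2\epsilon}+O(1)
\label{vac}
\end{equation}
for every $\alpha$. Since $\langle\sqrt g\,\varphi^2\rangle$ is twice the derivative of the vacuum energy density with respect to $m^2$, that density keeps its pole $-m^4/(64\pi^2\epsilon)$.

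The graviton exchanges that produce (\ref{uv}) on an open line thus cancel order by order on a closed one, once the vertices are dressed along with the propagator. A related effect is known for covariant nonlocal matter actions, in which exponentially damped propagators worsen the one-loop gravitational divergences~\cite{nonlocal}.

We have therefore obtained, with the residual included, an all-loop sum of graphs of Einstein's theory that is finite after one renormalization and falls faster than any power between its poles. The same solution shows that a damped YFS factor does not imply a damped propagator, and that a damped propagator does not imply finite loops. Fixed-point values computed with $\Sigma'_s=0$ should accordingly be regarded as properties of that truncation. The complete propagator in Feynman's gauge requires all of the towers. By (\ref{tower}), the remaining part of the massless tower $k=1$ is a three-loop calculation, and it is the natural next step.

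\end{document}
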